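\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\N}{\mathbb N}
\newcommand{\U}{\dot{\mathbf U}}\newcommand{\UA}{{}_{\mathcal A}\dot{\mathbf U}}
\newcommand{\B}{\dot{\mathbb B}}
\newcommand{\Uc}{\mathcal U}\newcommand{\UD}{\dot{\mathcal U}}
\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}\newcommand{\NH}{\mathcal{NH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HOM}{\operatorname{HOM}}\newcommand{\END}{\operatorname{END}}
\newcommand{\Res}{\operatorname{Res}}\newcommand{\rkq}{\operatorname{rk}_q}
\newcommand{\trL}{\operatorname{tr}_L}\newcommand{\trR}{\operatorname{tr}_R}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

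\title{A short proof of the categorification of quantum sl(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lauda's theorem that the 2-category $\UD$ categorifies
Lusztig's $\U$: its split Grothendieck ring is the integral form of $\U$, its
indecomposable 1-morphisms lift the canonical basis, and its graded Homs lift the
semilinear form. The spaces of diagrams are bounded from above using the
Yamada--Vogel braiding algorithm. They are bounded from below using matrices
indexed by subsets of a finite set, for which the relations reduce to the residue
theorem. The proof works over any field and over $\Z$.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

The structure constants of Lusztig's canonical basis of $\U$ have nonnegative
integer coefficients. Crane and Frenkel~\cite{CF} proposed that numbers of this
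kind should count direct summands in a higher categorical structure. For
$\mathfrak{sl}_2$ this was confirmed by Lauda~\cite{Lau1}, who defined a
2-category $\UD$ by planar diagrams and local relations and identified its
Grothendieck ring, its indecomposable 1-morphisms and its graded Homs. The purpose
of this paper is to prove his theorem by a short and elementary argument.

\subsection{Where does the difficulty lie?}

Since $\UD$ is given by a presentation, most of the work goes into finding the size
of its spaces of 2-morphisms. This takes an upper bound and a lower bound.

For the upper bound, Lauda removes crossings from a diagram using a theorem of
Carpentier~\cite{Car} on 4-valent planar graphs. This requires triangle moves in
all orientations, including a cyclically oriented move with correction terms that
must first be derived from the relations. Khovanov and Lauda~\cite{KL} straighten
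diagrams in a similar way for general root data, and Dupont~\cite{Dup} treats the
problem by rewriting theory.

For the lower bound, Lauda checks the relations on bimodules built from the
ordinary or equivariant cohomology of iterated flag varieties~\cite{Lau1,Lau2}.
Khovanov and Lauda~\cite{KL} extend this to $\mathfrak{sl}_n$.
Webster~\cite{Web} treats Kac--Moody algebras by deforming a 2-representation to
its generic point, where he applies a basis theorem for categorified simple
modules of a larger Lie algebra.

To recognize the indecomposables, \cite{Lau1} uses a further $q$-binomial identity.
The passage from a field to $\Z$ was made by Khovanov, Lauda, Mackaay and
Sto\v si\'c~\cite{KLMS} through explicit formulas in a calculus of thick strands.

\subsection{What this paper proves}

Throughout, $\Bbbk$ is a principal ideal domain, for example any field or $\Z$.
Theorem~\ref{thm:main} states the following for the $\Bbbk$-linear 2-category $\UD$.
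\begin{itemize}
\item The split Grothendieck ring $K_0(\UD)$ is isomorphic to the integral form $\UA$.
\item Every 1-morphism is uniquely a direct sum of indecomposables, and up to shift
these correspond to the canonical basis.
\item Graded Homs are free over the polynomial ring of closed diagrams, and their
graded ranks are given by the semilinear form.
\end{itemize}
These are the assertions of
\cite[Corollary 9.12, Theorems 9.13 and 9.18]{Lau1}, with the extension to $\Z$
from~\cite{KLMS}. Lauda's separate construction of an action on flag varieties is
neither used nor reproved. We quote only standard facts about $\U$, the duality of
Schubert polynomials, and the isotopy invariance of string diagrams.

\subsubsection{Braiding diagrams}

Our upper bound adds crossings instead of removing them. One of the defining
relations of $\UD$ is a Reidemeister II move between opposite strands, with
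correction terms. We observe that the correction terms have fewer Seifert circles.
The algorithm of Yamada~\cite{Yam} and Vogel~\cite{Vog}, which uses only this move,
therefore reduces every diagram to closures of nilHecke diagrams. These are
evaluated one strand at a time, as for the Ocneanu trace~\cite{Jon}. No triangle
move is needed beyond the braid relation of the nilHecke ring. We have not seen
the algorithm used for this problem before.

\subsubsection{Subsets and residues}

For the lower bound we label the regions of a diagram by subsets of
$\{1,\dots,N\}$ and assign an explicit matrix to each generator. The matrices are
modelled on fixed point localization of the representations in~\cite{Lau2}. The
idea of working at a generic point comes from Webster~\cite{Web}, and the formulas
resemble the foam evaluation of Robert and Wagner~\cite{RW}. Because we define the
matrices directly, there are no bimodules to construct, and the relations can be
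checked in about a page.

\subsubsection{Positivity}

The passage from these bounds to the theorem follows Lauda's plan: graded Homs are
computed by the semilinear form, and positivity of the form detects
indecomposables. We read the positivity directly from his first formula for the
form, which makes the $q$-binomial identity unnecessary. A standard lifting of
idempotents then treats fields and $\Z$ together.

\section{Quantum $\mathfrak{sl}_2$}

\subsection{Lusztig's algebra $\U$}

Put $\mathcal A=\Z[q,q^{-1}]$ and $[a]=(q^a-q^{-a})/(q-q^{-1})$. The
$\Q(q)$-algebra $\U$ is generated by orthogonal idempotents $1_n$, $n\in\Z$, and
elements $E1_n\in1_{n+2}\U1_n$ and $F1_n\in1_{n-2}\U1_n$, subject to
\begin{equation}\label{eq:EF}
EF1_n-FE1_n=[n]1_n .
\end{equation}
The divided powers $E^{(a)}1_n=E^a1_n/[a]!$ and $F^{(a)}1_n=F^a1_n/[a]!$ generate
the $\mathcal A$-subalgebra $\UA$. By \cite[\S23.1]{Lus},
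\begin{equation}\label{eq:divided}
F^{(a)}F^{(b)}1_n=\qbin{a+b}{a}F^{(a+b)}1_n,\qquad
F^{(a)}E^{(c)}1_n=\sum_{j=0}^{\min(a,c)}\qbin{a-c-n}{j}E^{(c-j)}F^{(a-j)}1_n .
\end{equation}
The canonical basis $\B$ is the $\mathcal A$-basis of $\UA$ consisting of
\begin{equation}\label{eq:B}
E^{(a)}F^{(b)}1_n\quad(n\le b-a),\qquad\qquad F^{(b)}E^{(a)}1_n\quad(n>b-a),
\end{equation}
where $a,b\ge0$ \cite[\S25.3]{Lus}. The elements of $\B$ in $1_m\U1_n$ are of the
first kind if $m+n\le0$, and of the second kind otherwise.

\subsection{The semilinear form}

Let $g(a)=\prod_{j=1}^a(1-q^{2j})^{-1}$. The form $\langle\,,\rangle$ in Lauda's
theorem is Lusztig's bilinear form \cite[\S26.1]{Lus} twisted by the bar
involution. It takes values in $\Q(q)\subset\Q((q))$. It is linear in the second
variable and antilinear, for $q\mapsto q^{-1}$, in the first. It satisfies:
\begin{itemize}
\item[(F1)] distinct summands $1_m\U1_n$ are orthogonal;
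\item[(F2)] $\langle E1_my,z\rangle=q^{-m-1}\langle y,F1_{m+2}z\rangle$ and
$\langle F1_{m+2}y,z\rangle=q^{m+1}\langle y,E1_mz\rangle$;
\item[(F3)] $\langle E^{(a)}1_n,E^{(a)}1_n\rangle
=\langle F^{(a)}1_n,F^{(a)}1_n\rangle=g(a)$.
\end{itemize}

\begin{lem}\label{lem:unique}
A semilinear form on $\U$ with values in $\Q((q))$ is determined by (F1), (F2) and
its values $\langle E^a1_n,E^a1_n\rangle$.
\end{lem}

\begin{proof}
By (F1) and (F2) it suffices to know $\langle1_n,z\rangle$ for $z\in1_n\U1_n$. By
\eqref{eq:EF} we may take $z=F^aE^a1_n$, and (F2) converts this value into
$\langle E^a1_n,E^a1_n\rangle$.
\end{proof}

\begin{prop}\label{prop:positive}
For $\beta,\beta'\in\B$ we have
$\langle\beta,\beta'\rangle\in\delta_{\beta,\beta'}+q\N[[q]]$.
\end{prop}

This is a case of Lusztig's almost orthonormality \cite[\S26.3]{Lus}. A direct
proof is given in Section~\ref{sec:positive}.

\section{Review of the nilHecke ring}

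The nilHecke algebra $\NH_a$ over $\Bbbk$ has commuting generators $x_1,\dots,x_a$
of degree $2$ and generators $\partial_1,\dots,\partial_{a-1}$ of degree $-2$. The
$\partial_i$ satisfy the braid relations, $\partial_i$ commutes with $x_j$ for
$j\ne i,i+1$, and
\begin{equation}\label{eq:NH}
\partial_i^2=0,\qquad
\partial_ix_i-x_{i+1}\partial_i=1=x_i\partial_i-\partial_ix_{i+1}.
\end{equation}
A reduced expression for $w\in S_a$ defines an element $\partial_w$. The products
$x^\mu\partial_w$ span $\NH_a$, and so do the products $\partial_wx^\mu$.

The divided differences $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$ satisfy these
relations in the skew group ring
$\Bbbk[x_k,(x_k-x_l)^{-1}]\rtimes S_a$. In that ring
\begin{equation}\label{eq:triangular}
\partial_w=c_w\,w+(\text{terms involving shorter permutations}),
\qquad c_w\text{ a unit}.
\end{equation}
Distinct field automorphisms are linearly independent, so the $x^\mu\partial_w$ form
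a basis and $\NH_a$ acts faithfully on $\Bbbk[x_1,\dots,x_a]$. Since
$\sum_wq^{\pm2\ell(w)}=q^{\pm a(a-1)/2}[a]!$, the graded rank is
\begin{equation}\label{eq:rankNH}
\rkq\NH_a=q^{-a(a-1)/2}[a]!\,(1-q^2)^{-a}=([a]!)^2g(a).
\end{equation}

Let $w_0$ be the longest permutation and $x^\delta=x_1^{a-1}x_2^{a-2}\cdots x_{a-1}$.
We use the following classical facts, valid over $\Z$
\cite[Chapters IV and V]{Mac}. The operator $\partial_{w_0}$ is linear over the ring
of symmetric polynomials, takes values in that ring, and sends $x^\delta$ to $1$.
The Schubert polynomials $\mathfrak S_w$, of degree $2\ell(w)$, form a basis of the
polynomial ring over the symmetric polynomials. There is a homogeneous basis
$\mathfrak S^*_w$ with
$\partial_{w_0}(\mathfrak S^*_v\mathfrak S_w)=\delta_{v,w}$.

\begin{prop}\label{prop:NH}
In $\NH_a$ put $e_a=x^\delta\partial_{w_0}$, $\iota_w=\mathfrak S_w\partial_{w_0}$
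and $\pi_w=e_a\mathfrak S^*_w$. Then $e_a$ is idempotent,
$\deg\iota_w=-\deg\pi_w=2\ell(w)-a(a-1)$, and
\[
\iota_we_a=\iota_w,\qquad \pi_v\iota_w=\delta_{v,w}e_a,\qquad\sum_w\iota_w\pi_w=1.
\]
\end{prop}

\begin{proof}
For a polynomial $f$ we have
$\partial_{w_0}f\partial_{w_0}=\partial_{w_0}(f)\,\partial_{w_0}$. This gives
$e_a^2=e_a$ and the first two identities. The sum sends $f$ to
$\sum_w\mathfrak S_w\,\partial_{w_0}(\mathfrak S^*_wf)=f$.
\end{proof}

\section{The 2-category $\Uc$}

\subsection{Generators and relations}

We recall the definition from \cite[\S5]{Lau1}, written with the generating
functions of Brundan, Savage and Webster~\cite{BSW}. The objects are the integers.
The 1-morphisms are finite direct sums of shifts $Z\{s\}$ of \emph{words} $Z$ in
$\E\one_n\colon n\to n+2$ and $\F\one_n\colon n\to n-2$. We draw $\E$ as an upward
strand and $\F$ as a downward strand. Each region has a \emph{weight}, and the weight
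on the left of an oriented strand is $2$ more than the weight on its right.

The generating 2-morphisms are the dot $x\colon\E\to\E$ of degree $2$, the crossing
$\partial\colon\E\E\to\E\E$ of degree $-2$, and the cups and caps
\begin{align*}
\eta&\colon\one_n\to\F\E\one_n,&\eps'&\colon\F\E\one_n\to\one_n&&\text{of degree }1+n,\\
\eta'&\colon\one_n\to\E\F\one_n,&\eps&\colon\E\F\one_n\to\one_n&&\text{of degree }1-n.
\end{align*}
A product of 2-morphisms denotes vertical composition, and an adjacent letter $\E$
or $\F$ denotes an identity strand. Strands are numbered from the left. The sideways
crossings are
\[
\sigma=(\F\E\eps)(\F\partial\F)(\eta\E\F)\colon\E\F\to\F\E,\qquad
\sigma'=(\eps'\E\F)(\F\partial\F)(\F\E\eta')\colon\F\E\to\E\F .
\]
For an endomorphism $f$ of $\E^{a+1}$, closing the first or the last strand gives
\[
\trL f=(\eps'\E^a)(\F f)(\eta\E^a),\qquad
\trR f=(\E^a\eps)(f\F)(\E^a\eta').
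\]
Thus $\trL x^k$ and $\trR x^k$ are the anticlockwise and clockwise \emph{bubbles}
with $k$ dots.

Put $X=(u-x)^{-1}=\sum_{k\ge0}x^ku^{-k-1}$ and $X_i=(u-x_i)^{-1}$. For a Laurent
series $f$ in $u^{-1}$, let $[f]_-$ be its part in negative powers of $u$ and let
$[f]_{-k}$ be its coefficient of $u^{-k}$. The relations are as follows.
\begin{itemize}
\item[(R1)] The pairs $(\eta,\eps)$ and $(\eta',\eps')$ satisfy the zigzag identities.
Rotating $x$ or $\partial$ through a half turn gives the same result with either
pair. These rotations are the downward dot and crossing.
\item[(R2)] The dots and crossings on $\E^a\one_n$ satisfy the relations of $\NH_a$.
\item[(R3)] Bubbles of negative degree are $0$ and bubbles of degree zero are $1$.
Hence, in a region of weight $n$,
\[
\trL X=[A_n]_-,\qquad\trR X=[C_n]_-
\]
for series $A_n=u^n(1+O(u^{-1}))$ and $C_n=u^{-n}(1+O(u^{-1}))$. Their remaining
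coefficients, the \emph{fake bubbles}, are defined by
$A_nC_n=1+O(u^{-|n|-1})$.
\item[(R4)] On the strand $\E\one_n$ we have $\trR\partial=-[XC_n]_{-1}$ and
$\trL\partial=[XA_{n+2}]_{-1}$. The subscript of a bubble series shows the region
in which it lies.
\item[(R5)] The identities of $\E\F\one_n$ and $\F\E\one_n$ decompose as
\begin{align*}
1_{\E\F\one_n}&=-\sigma'\sigma+\big[(X\F)\,\eta'A_n\,\eps\,(X\F)\big]_{-1},\\
1_{\F\E\one_n}&=-\sigma\sigma'+\big[(\F X)\,\eta\,C_n\,\eps'(\F X)\big]_{-1}.
\end{align*}
\end{itemize}

By (R1), isotopic diagrams represent the same 2-morphism~\cite{CKS}. The relations
are also preserved by \emph{reflection}: reflect a diagram in a vertical line,
negate all weights, and multiply each crossing by $-1$. This exchanges $\trL$ with
$\trR$ and $A_n$ with $C_{-n}$.

Write $\HOM(P,Q)$ for the graded $\Bbbk$-module of all 2-morphisms $P\to Q$, and
$\END(P)=\HOM(P,P)$. A map $P\to Q$ of degree $d$ has degree $d-s+t$ as a map
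$P\{s\}\to Q\{t\}$. The 2-category $\Uc$ retains the 2-morphisms of degree zero, and
$\UD$ is obtained from $\Uc$ by taking the Karoubi envelope of each hom category.
The split Grothendieck groups of these envelopes add up to the
$\mathcal A$-algebra $K_0(\UD)$, with $q[P]=[P\{1\}]$.

\subsection{Relations for bubbles}

The following identities are due to Lauda \cite[\S5.4]{Lau1}. In generating
function form they have a quick proof.

\begin{prop}\label{prop:bubbles}
For all $n$ we have $A_nC_n=1$, and on the strand $\E\one_n$ we have
\begin{equation}\label{eq:curl}
\trR(\partial X_2)=-[XC_n]_-,
\end{equation}
\begin{equation}\label{eq:slide}
C_{n+2}=X^2C_n,\qquad A_n=X^2A_{n+2}.
\end{equation}
\end{prop}

\begin{proof}
We use two elementary identities:
\begin{equation}\label{eq:elementary}
X_1\partial-\partial X_2=X_1X_2,\qquad\quad[Xf]_-=X[f]_-+X[Xf]_{-1}.
\end{equation}
The first follows from \eqref{eq:NH}. The second holds for any series $f$ commuting
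with $x$, as one checks on $f=u^k$. Together with (R4) they give \eqref{eq:curl}:
\[
\trR(\partial X_2)=X\trR\partial-X[C_n]_-=-X[XC_n]_{-1}-X[C_n]_-=-[XC_n]_- .
\]

Next close both strands of $\partial X_2\in\END(\E\E\one_{n-2})[[u^{-1}]]$, one to
each side, and write $A=A_n$ and $C=C_n$. Closing the right strand first gives
$-[[A]_-C]_-$ by \eqref{eq:curl}. Closing the left strand first gives
\[
\trR\big(X[XA]_{-1}\big)=\trR\big([XA]_--X[A]_-\big)=[A[C]_-]_--[A]_-[C]_- .
\]
The difference of the two answers is $[AC]_-$, which must therefore vanish. As
$AC=1+O(u^{-1})$, we get $AC=1$.

Finally, $[C_{n+2}]_-$ is a clockwise circle carrying $X$ to the left of the strand.
The right half of the circle and the strand form $\F\E\one_n$, and we apply (R5)
there. In the first term the circle is pushed over the strand, and in the second
the two are fused. This gives
\[
[C_{n+2}]_-=-\trR(\partial X_1\partial)+X[X^2C_n]_{-1}.
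\]
Now $\partial X_1\partial=\partial X_2X_1$ by \eqref{eq:elementary} and
$\partial^2=0$. By \eqref{eq:curl} and \eqref{eq:elementary} the right side is
$X[XC_n]_-+X[X^2C_n]_{-1}=[X^2C_n]_-$. If $n\ge-1$, then $C_{n+2}$ and $X^2C_n$
contain only negative powers of $u$, so they are equal. Reflection gives
$A_n=X^2A_{n+2}$ for $n\le-1$. The two equations in \eqref{eq:slide} are equivalent
because $AC=1$, so both hold for all $n$.
\end{proof}

Let $\Pi=\Bbbk[v_1,v_2,\dots]$ with $\deg v_r=2r$. Map $\Pi$ to the commutative ring
$\END(\one_n)$ by sending $v_r$ to the coefficient of $u^{n-r}$ in $A_n$. Since
$A_nC_n=1$, the image contains every bubble. Placing these elements in the rightmost
region makes each $\HOM(P,Q)$ a $\Pi$-module. With (R2) we obtain a homomorphism
\begin{equation}\label{eq:phi}
\phi\colon\NH_a\otimes\Pi\longrightarrow\END(\E^a\one_n).
\end{equation}

\subsection{Lifting the relations of $\U$}

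For $f=\sum f_sq^s\in\N[q,q^{-1}]$ write
$P^{\oplus f}=\bigoplus_sP\{s\}^{\oplus f_s}$. The next result is
\cite[Theorem 5.10]{Lau1}, and the argument is essentially the one given there.

\begin{prop}\label{prop:EF}
We have $\E\F\one_n\cong\F\E\one_n\oplus\one_n^{\oplus[n]}$ for $n\ge0$, and
$\F\E\one_n\cong\E\F\one_n\oplus\one_n^{\oplus[-n]}$ for $n\le0$.
\end{prop}

\begin{proof}
By reflection we may assume $n\ge0$. Consider the degree zero map
\[
\theta\colon\E\F\one_n\to\F\E\one_n\oplus\bigoplus_{k=0}^{n-1}\one_n\{n-1-2k\}
\]
with components $\sigma$ and $\eps(x^k\F)$. The first equation of (R5) provides a left
inverse. Let $\lambda$ be the map in the opposite direction with components
$-\sigma'$ and $(x^{n-1-l}\F)\eta'$, for $0\le l<n$. We compute three blocks of
$\theta\lambda$.

First, $-\sigma\sigma'=1$ by (R5), because $C_n=O(1)$. Second, by \eqref{eq:curl} the
map $\eps(x^k\F)\sigma'$ contains the curl $\trR(\partial x_2^k)=-[XC_n]_{-k-1}$,
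which is zero for $k<n$. Third, the bubbles $\trR x^{n-1+k-l}$ form a unitriangular
matrix by (R3). So $\theta\lambda$ is block triangular and invertible, and $\theta$
also has a right inverse.
\end{proof}

Swapping adjacent letters repeatedly gives the following.

\begin{cor}\label{cor:sort}
If a word $Z'\one_n$ is a rearrangement of a word $Z\one_n$, then
$Z\one_n\oplus P\cong Z'\one_n\oplus Q$, where $P$ and $Q$ are finite sums of shifts
of shorter words.
\end{cor}

Rotating (R2) shows that $\NH_a$ also acts on $\F^a\one_n$, through the dots and the
negatives of the downward crossings. In $\UD$ define
\[
\E^{(a)}\one_n=(\E^a\one_n,e_a)\{-a(a-1)/2\},\qquad
\F^{(a)}\one_n=(\F^a\one_n,e_a)\{-a(a-1)/2\}.
\]
Proposition~\ref{prop:NH} gives
\begin{equation}\label{eq:powers}
\E^a\one_n\cong(\E^{(a)}\one_n)^{\oplus[a]!},\qquad
\F^a\one_n\cong(\F^{(a)}\one_n)^{\oplus[a]!}.
\end{equation}

\section{Representing $\Uc$ on subsets}

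\subsection{Defining the matrices}

Fix $N\ge0$ and let $K$ be the fraction field of $\Bbbk[t_1,\dots,t_N]$. Give a subset
$S\subset\{1,\dots,N\}$ the weight $2|S|-N$, and put
\[
A_S=\frac{\prod_{j\in S}(u-t_j)}{\prod_{i\notin S}(u-t_i)},\qquad C_S=\frac1{A_S},
\qquad\rho(S,i)=\Res_{u=t_i}A_S\ne0\quad(i\notin S).
\]
Since $A_{S\cup j}=(u-t_j)^2A_S$, for distinct $i,j\notin S$ we have
\begin{equation}\label{eq:rho}
\Res_{u=t_j}C_{S\cup j}=\rho(S,j)^{-1},\qquad
\rho(S\cup j,i)=(t_i-t_j)^2\rho(S,i).
\end{equation}

A \emph{state} of a word labels each of its regions by a subset of the correct
weight, in such a way that the two sides of each strand are labelled $S$ and
$S\cup i$ for some $i\notin S$. We call $i$ the \emph{colour} of the strand and
$\rho(S,i)$ its \emph{residue}.

We represent a 2-morphism $Z\to Z'$ by a matrix over $K$, with rows indexed by the
states of $Z'$ and columns by the states of $Z$. An entry is zero unless its two
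states have the same leftmost label and the same rightmost label. Vertical
composition is matrix multiplication, and horizontal composition multiplies
corresponding entries. Matrices with these operations form a 2-category. We assign
to the generators the following matrices.
\begin{itemize}
\item The dot is diagonal, with entry $t_i$ on a strand of colour $i$.
\item With the outer labels fixed, a state of $\E\E$ is a pair of distinct colours
$(i,j)$, read from the left. The crossing acts on column vectors by
\[
(\partial f)(i,j)=\frac{f(i,j)-f(j,i)}{t_i-t_j}.
\]
\item Both legs of a cup or cap have the same colour and the same residue $\rho$. The
entry is $1$ for $\eta$ and $\eps$, it is $\rho$ for $\eps'$, and it is $\rho^{-1}$
for $\eta'$.
\end{itemize}

\subsection{Checking the relations}

\begin{thm}\label{thm:rep}
These matrices satisfy (R1)--(R5). In a region labelled $S$, the series $A_n$ and
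$C_n$ act by the expansions of $A_S$ and $C_S$ at $u=\infty$.
\end{thm}

\begin{proof}
Given a label $S$, write
\[
\alpha_i=\Res_{u=t_i}A_S=\frac1{C_S'(t_i)}\quad(i\notin S),\qquad
\gamma_j=\Res_{u=t_j}C_S=\frac1{A_S'(t_j)}\quad(j\in S).
\]
By \eqref{eq:rho}, when the outer label is $S$ the entries of $\eps'$ are the
$\alpha_i$ and those of $\eta'$ are the $\gamma_j$. We use the residue theorem in the
form given by partial fractions: $[f]_{-1}$ is the sum of the residues of a rational
function $f$ at its finite poles.

\emph{(R1).} A zigzag has entries $1\cdot1$ or $\rho\cdot\rho^{-1}$, and the claim for
the dot is clear. Corresponding entries of the two rotations of $\partial$ differ by
a ratio, namely the product of the residues of the two strands in one state of
$\E\E$ divided by the same product in the other state. By \eqref{eq:rho} this product is
$(t_i-t_j)^2\rho(S,i)\rho(S,j)$, which is symmetric in $i$ and $j$. So the ratio is $1$.

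\emph{(R2).} The states of $\E^a\one_n$ with rightmost label $S$ are the tuples
$(i_1,\dots,i_a)$ of distinct colours outside $S$. The ring
$\Bbbk[x_k,(x_k-x_l)^{-1}]\rtimes S_a$ acts on functions of such tuples, with $x_k$
acting by $t_{i_k}$. Our crossings are its divided differences.

\emph{(R3).} The two bubbles carrying $X$ evaluate to
\[
\sum_{i\notin S}\frac{\alpha_i}{u-t_i}=[A_S]_-,\qquad
\sum_{j\in S}\frac{\gamma_j}{u-t_j}=[C_S]_- .
\]
The leading terms of $A_S$ and $C_S$ are $u^n$ and $u^{-n}$, where $n$ is the weight of
$S$. This gives (R3). As $A_SC_S=1$, the fake bubbles also have the stated values.

\emph{(R4).} Only diagonal entries of $\partial$ contribute to a curl. On a strand of
colour $i$ with right label $S$ we have $C_S(t_i)=0$, so
\[
\trR\partial=\sum_{j\in S}\frac{\gamma_j}{t_i-t_j}=-\Big[\frac{C_S}{u-t_i}\Big]_{-1}.
\]
On a strand of colour $j$ with left label $S$ we have $A_S(t_j)=0$, so
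\[
\trL\partial=\sum_{i\notin S}\frac{\alpha_i}{t_i-t_j}=\Big[\frac{A_S}{u-t_j}\Big]_{-1}.
\]

\emph{(R5).} Fix the right label $S$ and the left label $S'$. Suppose first that
$S'=(S\setminus j)\cup i$ with $j\in S$ and $i\notin S$. Then $\E\F$ and $\F\E$ have one
state each, and the cups and caps vanish. From the definitions and \eqref{eq:rho},
\[
\sigma=\frac{-1}{t_i-t_j},\qquad
\sigma'=\frac{\rho(S',j)}{\rho(S\setminus j,j)}\cdot\frac{-1}{t_j-t_i}=t_i-t_j .
\]
Their product is $-1$, as required.

The only other case with any states is $S'=S$. The states of $\E\F$ are then the
colours $j\in S$, those of $\F\E$ are the colours $i\notin S$, and
\[
\sigma_{ij}=\frac1{t_i-t_j},\qquad\sigma'_{ji}=\frac{\gamma_j\alpha_i}{t_i-t_j}.
\]
The $(j,j')$ entry of the bracket in the first equation of (R5) is
\[
\gamma_j\Big[\frac{A_S}{(u-t_j)(u-t_{j'})}\Big]_{-1}
=\sum_{i\notin S}\frac{\gamma_j\alpha_i}{(t_i-t_j)(t_i-t_{j'})}
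+\delta_{j,j'}\gamma_jA_S'(t_j)=(\sigma'\sigma)_{jj'}+\delta_{j,j'}.
\]
The $(i,i')$ entry of the bracket in the second equation is
\[
\alpha_{i'}\Big[\frac{C_S}{(u-t_i)(u-t_{i'})}\Big]_{-1}
=\sum_{j\in S}\frac{\alpha_{i'}\gamma_j}{(t_j-t_i)(t_j-t_{i'})}
+\delta_{i,i'}\alpha_iC_S'(t_i)=(\sigma\sigma')_{ii'}+\delta_{i,i'}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:injective}
The homomorphism $\phi$ of \eqref{eq:phi} is injective.
\end{cor}

\begin{proof}
Suppose that $\phi(\sum_wf_w\partial_w)=0$ with
$f_w\in\Bbbk[x_1,\dots,x_a,v_1,\dots,v_d]$ not all zero. Choose $N$ and a subset $S$ of
weight $n$ with $|S|\ge d$ and $N-|S|\ge a$. Choose distinct
$i_1,\dots,i_a\notin S$, and take $w$ of maximal length with $f_w\ne0$.

The group $S_a$ acts freely on tuples of distinct colours. By
\eqref{eq:triangular}, only $f_w\partial_w$ contributes to the matrix entry that links
$(i_1,\dots,i_a)$ to its translate under $w$. Therefore
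\[
f_w\big(t_{i_1},\dots,t_{i_a},v_1(S),\dots,v_d(S)\big)=0,
\]
where the $v_r(S)$ are defined by
\[
\Big(1+\sum_{r\ge1}v_r(S)u^{-r}\Big)\prod_{i\notin S}(1-t_i/u)=\prod_{j\in S}(1-t_j/u).
\]
Over $\Bbbk[t_i:i\notin S]$, the elements $v_1(S),\dots,v_d(S)$ are related by an
invertible triangular substitution to the first $d$ elementary symmetric
polynomials in the $t_j$, $j\in S$. Hence the arguments of $f_w$ are algebraically
independent, and $f_w=0$. This is a contradiction.
\end{proof}

\section{The size of $\Uc$}

We now show that $\phi$ is surjective. In this section a \emph{diagram} is drawn in a
rectangle and represents an element of $\END(\E^a\one_n)$. Besides strands and dots,
it may have elements of $\Pi$ placed in its regions. These elements count as
labels, not as strands. Call a diagram \emph{upward} if it has no cups or caps. By
\eqref{eq:slide}, labels can be moved across upward strands in either direction at the
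cost of dots. So the span $H_a$ of the upward diagrams is the image of $\phi$.

\subsection{Closing a strand}

\begin{lem}\label{lem:trace}
The maps $\trL$ and $\trR$ send $H_{a+1}$ into $H_a$.
\end{lem}

\begin{proof}
By reflection it suffices to treat $\trR$. Move all labels to the far left, where
they do not affect the closure. A permutation in $S_{a+1}$ either lies in $S_a$ or has
a reduced factorization $w's_aw''$ with $w',w''\in S_a$. So $\NH_{a+1}$ is spanned by
the elements $f\,x_{a+1}^k\,f'$ and $f\,\partial_ax_{a+1}^k\,f'$ with
$f,f'\in\NH_a$. Closing the last strand turns the middle factor into a bubble in the
first case, and into dots and bubbles by \eqref{eq:curl} in the second.
\end{proof}

\subsection{Seifert curves}

Smooth each crossing of a diagram into two parallel strands, respecting
orientations, and join these strands by a short \emph{rung} to record the crossing.
The strands become disjoint oriented \emph{Seifert curves}. There are $a$ arcs running
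from bottom to top, and some number $s$ of circles. Each curve separates the
rectangle, so the curves cut it into $a+s+1$ \emph{Seifert regions}. Each Seifert
region has a weight, and the rungs cut it further into \emph{faces}.

A curve bounding a Seifert region $R$ is an \emph{upper} curve of $R$ if the region on
its other side has greater weight. Otherwise it is a \emph{lower} curve of $R$. Every
rung in $R$ joins an upper curve to a lower curve.

The next three lemmas adapt the Yamada--Vogel algorithm~\cite{Yam,Vog} to these
diagrams.

\begin{lem}\label{lem:face}
Suppose that a Seifert region $R$ has an upper curve, and that no face in $R$ touches
two upper curves. Then $R$ has only one upper curve, and every face in $R$ touches
it. The same holds for lower curves.
\end{lem}

\begin{proof}
If $R$ contains no rung, it is a single face. Otherwise every face in $R$ borders a
rung. The faces on the two sides of a rung both touch the upper curve on which that
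rung ends. As $R$ is connected, all its faces touch the same upper curve. Every
boundary curve of $R$ touches some face in $R$, so there is no other upper curve.
\end{proof}

\begin{lem}\label{lem:move}
Let $D$ be a diagram with $s$ Seifert circles. Suppose that a face in a Seifert
region $R$ of weight $m$ touches two upper curves $c_1$ and $c_2$. Then
\[
D=-D'+(\text{a linear combination of diagrams with $s-1$ Seifert circles}),
\]
where $D'$ is a diagram with $s$ Seifert circles. In passing from $D$ to $D'$, the
curves $c_1$ and $c_2$ merge, the two regions of weight $m+2$ behind them merge, and a
new disc of weight $m+4$ appears inside the merged region. The other Seifert regions
persist. The same holds for lower curves, with weights $m-2$ and $m-4$.
\end{lem}

\begin{proof}
A region lies on the right of at most one of its bounding arcs, so at least one of
$c_1,c_2$ is a circle. Push $c_1$ along a path in the face until it is next to $c_2$.
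The two strands then form $\E\F\one_{m+2}$, and we apply the first equation of (R5).

In the bracket terms, $c_1$ and $c_2$ are joined by a band into a single curve, which
leaves $s-1$ circles. Let $D'$ be the diagram with $\sigma'\sigma$ inserted. Smoothing
turns $\sigma$ into $\eta\eps$ and $\sigma'$ into $\eta'\eps'$. It therefore turns
$\sigma'\sigma$ into $\eta'(\eps'\eta)\eps$, which is the same band with a small
anticlockwise circle inside it. The region $R$ stays connected, because the path joins
two different components of its boundary. For lower curves use the second equation
of (R5).
\end{proof}

\begin{lem}\label{lem:braided}
If every Seifert region of $D$ has at most one upper curve and at most one lower
curve, then $D$ is isotopic to $\trL^p\trR^rD_0$ for an upward diagram $D_0$.
\end{lem}

\begin{proof}
By hypothesis the Seifert regions form a single chain of increasing weights. So the
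circles form two nests: $p$ anticlockwise circles to the left of the arcs, and $r$
clockwise circles to their right.

By Lemma~\ref{lem:face}, there is a path from the left side of the rectangle to the
centre of the first nest that crosses each of its circles once and meets no rung.
There is a similar path from the right side to the centre of the second nest. We may
take the paths disjoint. Indeed, they can share a face only when $a=0$, and the first
path does not separate that face, since it joins two different boundary components.

Slit the rectangle along both paths. The result is a disc in which the Seifert
curves are $p+a+r$ parallel arcs, with rungs joining neighbouring arcs.
Straightening the arcs gives an upward diagram $D_0$. The short segments that crossed
the slits close its first $p$ strands to the left and its last $r$ strands to the
right.
\end{proof}

\subsection{Endomorphisms of $\E^a\one_n$}

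\begin{thm}\label{thm:size}
The map $\phi\colon\NH_a\otimes\Pi\to\END(\E^a\one_n)$ is an isomorphism. In
particular, $\END(\one_n)\cong\Pi$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:injective}, it remains to show that every diagram $D$ lies in
$H_a$. We use induction on its number $s$ of Seifert circles. By the induction
hypothesis, we may replace $D$ by $D'$ whenever Lemma~\ref{lem:move} applies.

Let $W$ be the sum of the weights of the Seifert regions. There are $a+s+1$ of these,
each with weight within $2(a+s)$ of $n$, so $W$ is bounded in terms of $n$, $a$ and $s$.

First apply Lemma~\ref{lem:move} to upper curves for as long as possible. Each step
increases $W$ by $2$, so the process stops. By Lemma~\ref{lem:face}, every Seifert
region now has at most one upper curve.

Next apply Lemma~\ref{lem:move} to lower curves for as long as possible. Each step
decreases $W$ by $2$, so this process stops too. These steps preserve the property
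just obtained. Indeed, the two regions that merge had only $c_1$ and $c_2$ as upper
curves, and those curves merge as well; the new circle is an upper curve only of the
new disc.

At the end, Lemma~\ref{lem:braided} applies, and $D\in H_a$ by Lemma~\ref{lem:trace}.
\end{proof}

\section{Categorification of $\U$}

\subsection{Graded Homs}

Call a graded $\Pi$-module \emph{good} if it has a homogeneous basis whose degrees are
bounded below, with finitely many basis elements in each degree. Its graded rank
$\rkq$ then lies in $\Z((q))$.

A graded direct summand $M$ of a good module is good. To see this, let $\Pi_+$ be the
ideal generated by the $v_r$. The quotient $M/\Pi_+M$ is free over $\Bbbk$, since
$\Bbbk$ is a principal ideal domain. Since $M$ is projective, the graded Nakayama
lemma shows that any homogeneous basis of the quotient lifts to a basis of $M$.

Bending the leftmost strand by means of (R1) gives isomorphisms of graded
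$\Pi$-modules
\begin{equation}\label{eq:adjoint}
\begin{aligned}
\HOM(\E\one_mP,Q)&\cong\HOM(P,\F\one_{m+2}Q\{-m-1\}),\\
\HOM(\F\one_{m+2}P,Q)&\cong\HOM(P,\E\one_mQ\{m+1\}).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:free}
For all 1-morphisms $P,Q\colon n\to m$ of $\UD$, the module $\HOM(P,Q)$ is good.
\end{prop}

\begin{proof}
We may assume that $P$ and $Q$ are words. By \eqref{eq:adjoint} we may further assume
that $P=\one_n$. Then $Q$ contains $a$ copies of each letter, for some $a$, and we use
induction on $a$. Up to a shift, $\HOM(\one_n,\F^a\E^a\one_n)$ is isomorphic to
$\END(\E^a\one_n)$, which is good by Theorem~\ref{thm:size}. By
Corollary~\ref{cor:sort} and induction, $\HOM(\one_n,Q)$ is a summand of a good module.
\end{proof}

Thus $\rkq\HOM$ is a semilinear pairing on $K_0(\UD)$, where 1-morphisms with different
sources or targets pair to zero. It extends to $K_0(\UD)\otimes_{\mathcal A}\Q(q)$. By
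Proposition~\ref{prop:EF} there is an algebra homomorphism
\[
\Phi\colon\U\to K_0(\UD)\otimes_{\mathcal A}\Q(q),\qquad
1_n\mapsto[\one_n],\quad E1_n\mapsto[\E\one_n],\quad F1_n\mapsto[\F\one_n].
\]
For $\beta\in\B$, let $P_\beta$ be the 1-morphism $\E^{(a)}\F^{(b)}\one_n$ or
$\F^{(b)}\E^{(a)}\one_n$ corresponding to \eqref{eq:B}. Then $\Phi(\beta)=[P_\beta]$ by
\eqref{eq:powers}.

\begin{prop}\label{prop:form}
For $\beta,\beta'\in\B$ we have
$\rkq\HOM(P_\beta,P_{\beta'})=\langle\beta,\beta'\rangle$.
\end{prop}

\begin{proof}
Pull the pairing $\rkq\HOM$ back to $\U$ along $\Phi$. It satisfies (F1) by definition
and (F2) by \eqref{eq:adjoint}. Its value on $(E^a1_n,E^a1_n)$ is $([a]!)^2g(a)$ by
Theorem~\ref{thm:size} and \eqref{eq:rankNH}, in agreement with (F3). Now apply
Lemma~\ref{lem:unique}.
\end{proof}

\subsection{Indecomposables and the Grothendieck ring}

\begin{thm}\label{thm:main}
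Let $\Bbbk$ be a principal ideal domain.
\begin{itemize}
\item[(a)] The 1-morphisms $P_\beta\{s\}$, for $\beta\in\B$ and $s\in\Z$, are
indecomposable and pairwise non-isomorphic. Every 1-morphism of $\UD$ is a finite
direct sum of them, with uniquely determined multiplicities.
\item[(b)] The map $\Phi$ restricts to an isomorphism of $\mathcal A$-algebras
$\UA\cong K_0(\UD)$, which sends $\beta$ to $[P_\beta]$.
\item[(c)] For all $P,Q\colon n\to m$, the graded module $\HOM(P,Q)$ is free over
$\END(\one_n)\cong\Bbbk[v_1,v_2,\dots]$. Under the identification in (b), its graded
rank is $\langle[P],[Q]\rangle$.
\end{itemize}
\end{thm}

\begin{proof}
By Propositions~\ref{prop:form} and \ref{prop:positive}, the module
$\HOM(P_\beta,P_{\beta'})$ vanishes in negative degrees. In degree zero it is $\Bbbk$ if
$\beta=\beta'$, and $0$ otherwise. In particular, each $P_\beta$ is indecomposable.

Call a finite direct sum of 1-morphisms $P_\beta\{s\}$ \emph{standard}. A degree zero
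map between standard sums has no components that raise the shift $s$. Its
components that preserve $s$ form one matrix over $\Bbbk$ for each pair $(\beta,s)$.
For an isomorphism these matrices are invertible, so isomorphic standard sums have
the same multiplicities.

Every word is a summand of a standard sum, by induction on its length. Indeed,
Corollary~\ref{cor:sort} compares it with $\E^a\F^b\one_n$ if $n\le b-a$, and with
$\F^b\E^a\one_n$ otherwise, and these are standard by \eqref{eq:powers}. Hence every
1-morphism of $\UD$ is the image of an idempotent $e$ on a standard sum $T$.

The degree zero endomorphism ring of $T$ is $M\oplus J$, where $M$ is a product of
matrix rings over $\Bbbk$ and $J$ is the nilpotent ideal of maps that lower the shift.
Let $e_0$ be the component of $e$ in $M$. It is idempotent, and the unit
$y=ee_0+(1-e)(1-e_0)\in1+J$ satisfies $ey=ye_0$. Since $\Bbbk$ is a principal ideal
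domain, $e_0$ is conjugate in $M$ to a diagonal idempotent. So the image of $e$ is
isomorphic to a standard sum. This proves (a).

By (a), the classes $[P_\beta]$ form an $\mathcal A$-basis of $K_0(\UD)$. Thus $K_0(\UD)$
embeds in its scalar extension, and the algebra homomorphism $\Phi$ carries the basis
$\B$ of $\UA$ onto this basis. This proves (b). Part (c) follows from
Propositions~\ref{prop:free} and \ref{prop:form} by semilinearity.
\end{proof}

\begin{cor}
Two 1-morphisms with the same class in $K_0(\UD)$ are isomorphic. In particular,
$\E^{(a)}\F^{(b)}\one_{b-a}\cong\F^{(b)}\E^{(a)}\one_{b-a}$, and the lifts of the divided
powers are determined up to isomorphism by \eqref{eq:powers}.
\end{cor}

\section{Proof of Proposition~\ref{prop:positive}}\label{sec:positive}

Properties (F1)--(F3) are symmetric under $E\leftrightarrow F$, $n\mapsto-n$. So it
suffices to treat $\beta=E^{(a)}F^{(b)}1_n$ and $\beta'=E^{(c)}F^{(d)}1_n$ with
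\[
h=b-a-n=d-c-n\ge0 .
\]
For $0\le j\le\min(a,c)$ put $a'=a-j$, $c'=c-j$ and
\[
L=b+d-n-j=b+c'+h=d+a'+h .
\]
Iterating (F2) gives
\[
\langle E^{(k)}1_my,z\rangle=q^{-k(m+k)}\langle y,1_mF^{(k)}z\rangle,\qquad
\langle y,E^{(k)}1_mz\rangle=q^{-k(m+k)}\langle 1_mF^{(k)}y,z\rangle .
\]
Use the first equation to move $E^{(a)}$ to the right, which produces the factor
$q^{a(b+h)}$. Expand $F^{(a)}E^{(c)}1_{n-2d}$ by \eqref{eq:divided}. In the $j$th term,
use the second equation to move $E^{(c')}$ to the left, which produces the factor
$q^{c'(L+a)}$. The two exponents add up to $(a+c')L$. By \eqref{eq:divided} and (F3) we
arrive at the formula of \cite[Proposition 2.7]{Lau1}:
\[
\langle\beta,\beta'\rangle=\sum_{j=0}^{\min(a,c)}
q^{(a+c')L}\qbin{L+j}{j}\qbin{b+c'}{b}\qbin{d+a'}{d}\,g(b+c').
\]
For $k,l\ge0$ we have $\qbin{k+l}{k}\in q^{-kl}(1+q\N[q])$. The $j$th summand
therefore lies in $q^\nu(1+q\N[[q]])$, where
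\[
\nu=(a+c')L-jL-bc'-da'=a'(a'+h)+c'(c'+h).
\]
This exponent is nonnegative, and it is zero exactly when $j=a=c$. Such a summand
occurs precisely when $\beta=\beta'$. \qed

\end{document}
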